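\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\cal T}}

\begin{document}

\begin{center}
{\Large A Short Proof that the Growth Exponent of\\
Planar Loop-Erased Random Walk Exceeds One}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{abstract}
Lawler showed that, for some $\epsilon>0$, loop-erased random walk on
$\Z^2$ takes on average at least $cn^{1+\epsilon}$ steps to reach
distance $n$. We give a short proof that needs no estimates for random
walk. It uses the self-duality and negative association of the uniform
spanning tree, and one recursive inequality between consecutive scales.
\end{abstract}

\section{Introduction}

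Loop-erased random walk (LERW) is the self-avoiding process that remains
when the loops of a simple random walk are removed in the order in which
they are formed. Let $S$ be a simple random walk in $\Z^2$ with $S(0)=0$,
let
\[ C_m=\{x\in\Z^2:|x|<m\},\qquad \sigma_m=\min\{j:S(j)\notin C_m\}, \]
and write $L(S[0,\sigma_m])$ for the chronological loop-erasure of the
stopped walk. For fixed $n$, the part of $L(S[0,\sigma_m])$ up to its
first exit from $C_n$ converges in distribution as $m\to\infty$. These
limits define an infinite self-avoiding path $\hat S$, the planar LERW
\cite[Chapter 7]{book}. Put
\[ \hat\sigma_n=\min\{j:\hat S(j)\notin C_n\}. \]
The growth exponent is the power of $n$ at which $\E[\hat\sigma_n]$ grows.
Our aim is a short proof of the following theorem of Lawler \cite{Lawler}.

\begin{theorem}\label{main}
There are $c>0$ and $\epsilon>0$ such that
\[ \E[\hat\sigma_n]\geq c\,n^{1+\epsilon}\qquad\mbox{for all } n\geq1. \]
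\end{theorem}

The proof in \cite{Lawler} combines a third moment estimate for an escape
probability with a sharpened Beurling estimate, which is obtained from
extremal length and strong approximation. The exponent is now known to be
$5/4$. Kenyon \cite{Kenyon} found this value through dimers and the
asymptotics of the determinant of the Laplacian. Masson \cite{Masson}
derived it from convergence to SLE$_2$. Lawler \cite{edge} obtained the
corresponding estimate for the central edge of a square from an exact
identity and a comparison of the random walk and Brownian loop measures.
In three dimensions, Cai \cite{Cai} recently deduced the lower bound $3/2$
from an inequality for spanning trees; in the plane the same count gives
only the exponent $1$.

The closest work to ours is that of Aizenman, Burchard, Newman and Wilson
\cite{ABNW}. They show that the branches of the uniform spanning tree have
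dimension greater than one in the scaling limit. Their proof compares free
and wired boundary conditions to bound the probability that many
rectangles are crossed, and then applies the roughness theorem of Aizenman
and Burchard \cite[Theorem 1.3]{AB}. That theorem is proved by controlling
nested sequences of straight runs over all scales, building a fractal
subset of each curve, and estimating its capacity.

We also work with the spanning tree, but need none of these steps. Let
$G_m$ be the finite graph obtained from $\Z^2$ by merging all vertices
outside $C_m$ into one vertex, keeping multiple edges and discarding
self-loops. Let $\T_m$ be a uniformly chosen spanning tree of $G_m$,
regarded as a set of edges of $\Z^2$. Its weak limit $\T$ is the uniform
spanning tree of $\Z^2$. We identify a set of edges with the union of the
corresponding closed unit segments. An {\em arc} is a simple polygonal
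curve; its endpoints need not be lattice points.

Fix an integer $K\geq100$. For $k=0,1,\ldots$, a {\em $k$-arc} is an arc
that ends when it first reaches distance $K^k$ from its starting point.
Call a $k$-arc {\em fast} if its length is less than $(K+1)^k$, and let
\[ p_k=\Prob\{\T\mbox{ contains a fast $k$-arc starting in }[0,K^k]^2\}. \]

\begin{proposition}\label{prop}
If $K$ is sufficiently large, then $p_k\leq1/2$ for all $k\geq0$.
\end{proposition}

The theorem follows quickly. The tree $\T_m$ contains a path from the
origin distributed as $L(S[0,\sigma_m])$; see (A) below. If this path
leaves $C_{K^k}$ in fewer than $(K+1)^k$ steps, then $\T_m$ contains a
fast $k$-arc starting at the origin. The latter event involves a fixed
finite set of edges, so letting $m\to\infty$ gives
\[ \Prob\{\hat\sigma_{K^k}<(K+1)^k\}\leq p_k\leq\frac12 . \]
Define $\epsilon>0$ by $K^{1+\epsilon}=K+1$. If $K^k\leq n<K^{k+1}$, then
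\[ \E[\hat\sigma_n]\geq\E[\hat\sigma_{K^k}]\geq\frac{(K+1)^k}{2}
   \geq\frac{n^{1+\epsilon}}{2(K+1)}, \]
which is Theorem \ref{main}.

To prove the proposition we show that a fast $(k+1)$-arc either contains
two fast $k$-arcs far from each other or crosses a long thin rectangle.
This gives $p_{k+1}\leq M(p_k^2+q)$, where $M$ is polynomial in $K$ and
$q$ is exponentially small in $\sqrt K$.

Several of the ideas are borrowed. That a curve gains length at each scale
unless it runs through a rectangle of aspect ratio about $\sqrt K$ is the
starting point of \cite{AB}, where it is also remarked that rectangles of
comparable sizes suffice for a bound on the box dimension. See Chayes
\cite{Chayes} for an earlier result of this kind in fractal percolation.
Bounding crossing probabilities by duality is classical, and for spanning
trees it goes back at least to \cite{ABNW}. Quadratic recursions are a
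standard device in percolation; see for example \cite{ACCFR}. What we add
is that one such recursion, applied to fast arcs, can replace the
roughness theorem, and that negative association makes any comparison of
boundary conditions unnecessary.

Section \ref{treesec} states the three classical facts that we quote.
Section \ref{crosssec} bounds the probability of crossing a rectangle, and
Section \ref{fastsec} proves Proposition \ref{prop}.

\section{Uniform Spanning Tree}\label{treesec}

A general reference for this section is \cite[Chapters 4 and 10]{LP}. An
event is {\em increasing} if it is preserved when edges are added.

\begin{itemize}
\item[(A)] {\em Branches} (Pemantle \cite{Pemantle}; see also Wilson
\cite{Wilson}). The path in $\T_m$ from the origin to the merged vertex
has the distribution of $L(S[0,\sigma_m])$.

\item[(B)] {\em Symmetry and self-duality} (\cite{Pemantle,Hagg,BLPS}).
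There is a random edge set $\T$ such that
$\Prob\{\T_m\in A\}\to\Prob\{\T\in A\}$ whenever $A$ depends on finitely
many edges. Its law is invariant under the translations and rotations of
$\Z^2$. Let $\T^*$ consist of the edges of the dual lattice
$\Z^2+(\frac12,\frac12)$ that cross no edge of $\T$. Then $\T^*$ has the
same law as $\T+(\frac12,\frac12)$.

\item[(C)] {\em Negative association} (Feder and Mihail \cite{FM}; for
this form see \cite[Theorem 6.5]{Lyons}). For the uniform spanning tree of
any finite connected graph, $\Prob(A\cap B)\leq\Prob(A)\Prob(B)$ whenever
$A$ and $B$ are increasing events that depend on disjoint sets of edges.
\end{itemize}

An intersection of increasing events is increasing. So we may iterate (C)
in $G_m$ and let $m\to\infty$ to obtain, for $\T$,
\begin{equation}\label{na}
 \Prob(A_1\cap\cdots\cap A_j)\leq\Prob(A_1)\cdots\Prob(A_j)
\end{equation}
whenever the $A_i$ are increasing and depend on pairwise disjoint finite
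sets of edges.

From here on we use only (\ref{na}) and the symmetry and self-duality in
(B). These properties are not special to trees: independent bond
percolation with parameter $1/2$ has them too.

\section{Crossings of Rectangles}\label{crosssec}

A rectangle of length $l$ and width $w$ is the image of $[0,l]\times[0,w]$
under a rigid motion; it need not be parallel to the axes. Its {\em ends}
are the images of $\{0\}\times[0,w]$ and $\{l\}\times[0,w]$. A set
{\em crosses} the rectangle if it contains an arc that lies in the
rectangle and joins the two ends.

\begin{lemma}\label{cross}
If $R$ is a rectangle of length $l$ and width $w\geq2$, then
\[ \Prob\{\T\mbox{ crosses }R\}\leq2^{-\lfloor l/(3w)\rfloor}. \]
\end{lemma}

{\bf Proof.} We first show that a rectangle $P$ of length $2w$ and width
$w$ is crossed with probability at most $1/2$. Let $\rho$ be the quarter
turn about the origin followed by a translation by a vector in
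$\Z^2+(\frac12,\frac12)$. Choose the vector so that the centers of $P$ and
$\rho(P)$ are less than $1$ apart. By (B), $\T^*$ has the law of
$\rho(\T)$. Hence the events
\[ \{\T\mbox{ crosses }P\},\qquad\{\T^*\mbox{ crosses }\rho(P)\} \]
have the same probability. Since $w/2\geq1$, the two rectangles form a
plus sign and intersect in a square of side $w$. A crossing of $P$ joins
one pair of opposite sides of this square inside the square, and a
crossing of $\rho(P)$ joins the other pair, so the two crossings would
meet. But $\T$ and $\T^*$ are disjoint subsets of the plane. The two
events are therefore disjoint, and each has probability at most $1/2$.

Now take coordinates in which $R=[0,l]\times[0,w]$. If $\T$ crosses $R$,
then it crosses each of the rectangles
\[ [3jw,(3j+2)w]\times[0,w],\qquad 0\leq j<\lfloor l/(3w)\rfloor . \]
These crossing events are increasing, and no edge meets two of the
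rectangles. The lemma follows from (\ref{na}). \hfill$\Box$

\section{Fast Arcs}\label{fastsec}

Fix $k\geq0$ and set
\[ r=K^k,\qquad l=\frac{Kr}{3},\qquad w=6\sqrt K\,r,\qquad
   \Lambda=[-Kr,2Kr]^2,\qquad V=\Lambda\cap r\Z^2 . \]
Every $(k+1)$-arc starting in $[0,Kr]^2$ lies in $\Lambda$. For distinct
$u,v\in V$, take orthonormal coordinates with origin $u$ and first axis
pointing toward $v$. Let $R(u,v)$ be the rectangle given in these
coordinates by $[r,r+l]\times[-w/2,w/2]$. The next lemma is deterministic.

\begin{lemma}\label{dichotomy}
Let $\gamma$ be a fast $(k+1)$-arc starting in $[0,Kr]^2$. Then at least
one of the following holds:
\begin{itemize}
\item[(i)] $\gamma$ contains two fast $k$-arcs whose starting points are
more than $6r$ apart;
\item[(ii)] $\gamma$ crosses $R(u,v)$ for some distinct $u,v\in V$.
\end{itemize}
\end{lemma}

{\bf Proof.} Let $\gamma$ run from $x$ to $y$, so that $|x-y|=Kr$. Put
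$x_0=x$, and let $x_{i+1}$ be the first point of $\gamma$ after $x_i$ at
distance $r$ from $x_i$, for as long as there is one. The points
$x_0,\ldots,x_N$ cut $\gamma$ into $N$ consecutive $k$-arcs, which we call
pieces, and a remainder that stays within distance $r$ of $x_N$. Since
$\gamma$ has length less than $(K+1)^{k+1}$, at most $K$ of the pieces are
not fast.

Suppose that (i) fails. Let $x_a$ be the starting point of the first fast
piece and $x_b$ the endpoint of the last one. If there is no fast piece,
take $a=b=N$. Then
\[ |x_a-x_b|\leq7r,\qquad a+(N-b)\leq K . \]
So the broken line with vertices $x_0,\ldots,x_a,x_b,\ldots,x_N,y$ has
length at most $(K+8)r$. Let $\gamma^-$ be the part of $\gamma$ from $x$
to $x_a$, and $\gamma^+$ the part from $x_b$ to $y$. Choose $u,v\in V$
with $|u-x|\leq r$ and $|v-y|\leq r$. Each $z\in\gamma^-\cup\gamma^+$ is
within distance $r$ of a vertex of the broken line. Therefore
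\[ |z-u|+|z-v|\leq(K+12)r,\qquad\mbox{while}\qquad|u-v|\geq(K-2)r . \]
Thus $\gamma^-$ and $\gamma^+$ lie in an ellipse with foci $u,v$ whose
minor axis has length at most
\[ r\sqrt{(K+12)^2-(K-2)^2}=r\sqrt{28K+140}\leq w . \]
In particular, both lie in the closed strip of width $w$ centered on the
line through $u$ and $v$.

Let $e$ be the unit vector pointing from $u$ to $v$. Then
$(x-u)\cdot e\leq r$ and $(v-y)\cdot e\leq r$, whereas
\[ (x_a-u)\cdot e+(v-x_b)\cdot e\geq|u-v|-7r\geq(K-9)r\geq2(r+l). \]
One of the two terms on the left is at least $r+l$. If it is the first,
$\gamma^-$ crosses $R(u,v)$. If it is the second, $\gamma^+$ crosses
$R(v,u)$. \hfill$\Box$

\vspace{2ex}

{\bf Proof of Proposition \ref{prop}.} Let
\[ M=(3K+1)^4,\qquad q=2^{-\lfloor\sqrt K/54\rfloor}. \]
Tile $\Lambda$ by $(3K)^2$ closed squares of side $r$. For each such
square $Q$, let $A_Q$ be the event that $\T$ contains a fast $k$-arc
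starting in $Q$. This event is increasing and depends only on the edges
that come within distance $r$ of $Q$. By translation invariance it has
probability $p_k$.

Suppose that $\T$ contains a fast $(k+1)$-arc starting in $[0,Kr]^2$, and
apply Lemma \ref{dichotomy}. In case (i), $A_Q\cap A_{Q'}$ occurs for two
squares whose distance exceeds $6r-2\sqrt2\,r>2r+1$. No edge comes within
distance $r$ of two such squares, so (\ref{na}) gives
$\Prob(A_Q\cap A_{Q'})\leq p_k^2$. In case (ii), $\T$ crosses some
$R(u,v)$. Since $l/(3w)=\sqrt K/54$, Lemma \ref{cross} shows that each of
these rectangles is crossed with probability at most $q$. There are at
most $M$ pairs $(Q,Q')$ and at most $M$ pairs $(u,v)$. Hence, for every
$k\geq0$,
\begin{equation}\label{rec}
 p_{k+1}\leq M\,(p_k^2+q).
\end{equation}

For all large $K$ we have $q\leq(2M)^{-2}$. For example, $K=10^9$ gives
$q=2^{-585}$ and $M<2^{128}$. A $0$-arc has length at least $1$, so
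$p_0=0$. If $p_k\leq1/(2M)$, then (\ref{rec}) gives
\[ p_{k+1}\leq M\left(\frac1{4M^2}+\frac1{4M^2}\right)=\frac1{2M}. \]
Thus $p_k\leq1/(2M)\leq1/2$ for all $k$. This proves the proposition, and
with it Theorem \ref{main}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and A. Burchard (1999). H\"older regularity and
dimension bounds for random curves. Duke Math. J. {\bf 99}, 419--453.

\bibitem{ABNW} M. Aizenman, A. Burchard, C. M. Newman and D. B. Wilson
(1999). Scaling limits for minimal and random spanning trees in two
dimensions. Random Structures Algorithms {\bf 15}, 319--367.

\bibitem{ACCFR} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and
L. Russo (1983). On a sharp transition from area law to perimeter law in a
system of random surfaces. Comm. Math. Phys. {\bf 92}, 19--69.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm (2001).
Uniform spanning forests. Ann. Probab. {\bf 29}, 1--65.

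\bibitem{Cai} G. Cai (2026). A quadratic ancestor inequality for spanning
trees. arXiv:2610.22180.

\bibitem{Chayes} L. Chayes (1996). On the length of the shortest crossing
in the super-critical phase of Mandelbrot's percolation process.
Stochastic Process. Appl. {\bf 61}, 25--43.

\bibitem{FM} T. Feder and M. Mihail (1992). Balanced matroids. Proc. 24th
ACM Symposium on Theory of Computing, 26--38.

\bibitem{Hagg} O. H\"aggstr\"om (1995). Random-cluster measures and
uniform spanning trees. Stochastic Process. Appl. {\bf 59}, 267--275.

\bibitem{Kenyon} R. Kenyon (2000). The asymptotic determinant of the
discrete Laplacian. Acta Math. {\bf 185}, 239--286.

\bibitem{book} G. F. Lawler (1991). {\em Intersections of Random Walks.}
Birkh\"auser, Boston.

\bibitem{Lawler} G. F. Lawler (1999). A lower bound on the growth exponent
for loop-erased random walk in two dimensions. ESAIM Probab. Statist.
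{\bf 3}, 1--21.

\bibitem{edge} G. F. Lawler (2014). The probability that planar
loop-erased random walk uses a given edge. Electron. Commun. Probab.
{\bf 19}. arXiv:1301.5331.

\bibitem{Lyons} R. Lyons (2003). Determinantal probability measures. Publ.
Math. Inst. Hautes \'Etudes Sci. {\bf 98}, 167--212.

\bibitem{LP} R. Lyons and Y. Peres (2016). {\em Probability on Trees and
Networks.} Cambridge University Press.

\bibitem{Masson} R. Masson (2009). The growth exponent for planar
loop-erased random walk. Electron. J. Probab. {\bf 14}, 1012--1073.

\bibitem{Pemantle} R. Pemantle (1991). Choosing a spanning tree for the
integer lattice uniformly. Ann. Probab. {\bf 19}, 1559--1574.

\bibitem{Wilson} D. B. Wilson (1996). Generating random spanning trees
more quickly than the cover time. Proc. 28th ACM Symposium on Theory of
Computing, 296--303.

\end{thebibliography}

\end{document}
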